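# Cross Norm Negativity of Any Number of Intervals in Two-Dimensional Conformal Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the computable cross norm (CCNR) negativity $\mathcal E$ between regions made of arbitrarily many intervals in a (1+1)-dimensional conformal field theory (CFT), at any temperature and system size. This extends the two-interval ground-state formula of Yin and Liu to settings where the genus of the replica surface grows with the replica index. For every unitary bosonic CFT, $e^{\mathcal E}$ for any $N$ intervals and their mirror images is a single hyperelliptic partition function with an explicit prefactor. The genus is $N$ in the ground state and $N+1$ on a thermal ring. The derivation uses reflection positivity and needs no analytic continuation. For the massless Dirac fermion we drop the mirror symmetry: for every arrangement of intervals, $\mathcal E$ is one integral of a Riemann theta function, whose zeros give all singular values of the realignment matrix. The same formula holds for the CFT of the Heisenberg chain whenever the two regions do not interleave.

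---

***Introduction.***— The entanglement entropy of one interval in a critical chain is fixed by the central charge $c$ [1]. Separated intervals are much harder. Their mutual information and partial transpose negativity come from replica surfaces whose genus grows with the replica index, so the replica limit can rarely be taken [2].

Yin and Liu [3] found an exception in the computable cross norm (CCNR) negativity $\mathcal E$ [4,5]. For two intervals in the ground state its replica surface is always a torus, which gives $\mathcal E$ in any conformal field theory (CFT). The quantity has since been studied in holography [6], in free lattice models [7], and with symmetry resolution [8]. Exact results for two intervals or balls now also include the partial transpose negativity of some free CFTs [9] and the sandwiched Rényi mutual information [10].

The torus is lost beyond this setting. With $M$ intervals in total, the $n$th CCNR surface has genus $n(M-2)+1$ in the ground state and $nM+1$ on a thermal ring. Gaur [11] computed the $n=2$ moment for one interval against several others, in the ground state of the compact boson and the Dirac fermion, and left general $n$ open. To our knowledge, no exact formula for $\mathcal E$ itself is known for $M>2$, or on a thermal ring, even in a free CFT.

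In this Letter we give two such formulas. For a state $\rho$ on $A\cup B$, the realignment matrix $R$, the CCNR negativity and the moments are

$$
\langle aa'|R|bb'\rangle=\langle ab|\rho|a'b'\rangle,\qquad \mathcal E=\ln\|R\|_1,\qquad Z_n=\mathrm{tr}\,(R^\dagger R)^n . \tag{1}
$$

Note that $Z_1=\mathrm{tr}\rho^2$. We take the Gibbs state at inverse temperature $\beta$ on a ring of length $L$, either of which may be infinite. All intervals are separated by nonzero gaps.

We need one standard quantity. For a union $X$ of $r$ intervals with end points $w_1<\dots<w_{2r}$, the ground-state purity on the infinite line is [12]

$$
P(X)=c_2^{\,r}\,\mathcal F(X)\prod_{i<j}(w_j-w_i)^{(-1)^{i+j}c/4}. \tag{2}
$$

Here $c_2$ is the cutoff constant of one interval, and $\mathcal F$ is the conformally invariant part of the partition function on the hyperelliptic curve $y^2=\prod_i(w-w_i)$.

Our first result holds in **every unitary bosonic CFT**. Let $A\subset(0,L/2)$ be any union of $N$ intervals, with end points $x_1<\dots<x_{2N}$, and let $B=-A$. Then

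$$
\boxed{\;e^{\mathcal E}=\frac{P\big(K\cup w(A)\big)}{P(K)}\prod_{k=1}^{2N}|w'(x_k)|^{c/8}\;} \tag{3}
$$

with the following map $w$ and set $K$.

| $L$ | $\beta$ | $w(z)$ | $K$ | genus |
|---|---|---|---|---|
| $\infty$ | $\infty$ | $z^2$ | $(-\infty,0]$ | $N$ |
| finite | $\infty$ | $\tan^2(\pi z/L)$ | $(-\infty,0]$ | $N$ |
| $\infty$ | finite | $\tanh^2(\pi z/\beta)$ | $(-\infty,0]$ | $N$ |
| finite | finite | $\wp(z)$ | $(-\infty,e_3]\cup[e_2,e_1]$ | $N+1$ |

The Weierstrass function $\wp$ has periods $L$ and $i\beta$, and $e_1>e_2>e_3$ are its values at $L/2$, $(L+i\beta)/2$ and $i\beta/2$. The end point $-\infty$ is taken as a limit of the ratio. The formula of Ref. [3] is the ground-state case with $N=1$.

Our second result holds for **every geometry**. Let the intervals be $I_1,\dots,I_M$ from left to right, divided in any way between $A$ and $B$, with the parties named so that $I_M\subset B$. Let $\Omega$ be the period matrix of the two-sheeted surface $\mathcal R_1$ that computes $\mathrm{tr}\rho^2$. For $j<M$, the cycle $a_j$ encircles $I_j$, and $b_j$ is the sum of the closed curves formed by the gaps between $I_j$ and $I_M$. On a thermal ring each sheet adds a thermal $a$ cycle, through the remaining gap, and a spatial $b$ cycle. The genus $g$ is then $M+1$, and otherwise it is $M-1$. For the massless Dirac fermion with antiperiodic boundary conditions,

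$$
\boxed{\;\mathcal E=\frac12\ln Z_1+\frac1\pi\int_{-\infty}^{\infty}\frac{dt}{\cosh t}\,\ln\frac{f(t)}{f(0)}\;} \tag{4}
$$

where

$$
f(t)=\sum_{m\in\mathbb Z^g}e^{i\pi\, m\cdot\Omega m+2t\,m_A},\qquad m_A=\sum_{I_j\subset A}m_j . \tag{5}
$$

The purity $Z_1$ is known in closed form [13]. In the ground state on the line it is Eq. (2) with $c=\mathcal F=1$. Equation (4) also holds for the self-dual boson, which describes the Heisenberg chain, if $A$ and $B$ do not interleave. By this we mean that exactly two gaps lie between $A$ and $B$, with the line closed at infinity. This case includes all geometries of Ref. [11].

***A reflection approach.***— We start on the lattice, where the first step is exact in any dimension. Let a mirror divide the sites into two halves, and suppose that in a suitable product basis

$$
H=h\otimes 1+1\otimes\bar h-\sum_k D_k\otimes\bar D_k , \tag{6}
$$

where the bar conjugates matrix elements. This is the usual condition for reflection positivity [14]. It holds for the transverse-field Ising model. It also holds for the antiferromagnetic XXZ model with anisotropy $\Delta\ge0$, after the spins of one half are rotated by $\pi$ about the $y$ axis.

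Consider the cone of operators $\sum_\mu X_\mu\otimes\bar X_\mu$. Realignment sends $X\otimes\bar X$ to $|X\rangle\langle X|$, where $|X\rangle$ is the vector of matrix elements of $X$. The cone therefore consists of exactly the operators with positive semidefinite realignment, and so it is closed under limits. It is also closed under products. The Trotter formula

$$
e^{-\beta H}=\lim_{p\to\infty}\Big[\big(e^{-\beta h/p}\otimes\overline{e^{-\beta h/p}}\big)\Big(1+\frac\beta p\sum_k D_k\otimes\bar D_k\Big)\Big]^p
$$

shows that the Gibbs state belongs to the cone, as does its limit $\beta\to\infty$.

Now put $A$ in the right half and $B$ in the left half. Let $V_A$ be the matrix whose $\mu$th column lists the matrix elements of $X_\mu$ traced down to $A$. Then

$$
R=V_AV_{-B}^\dagger . \tag{7}
$$

For $B=-A$ this is positive semidefinite, so its trace norm equals its trace:

$$
e^{\mathcal E}=\mathrm{tr}R=\langle\Phi|\rho|\Phi\rangle,\qquad|\Phi\rangle=\sum_a|a\rangle|a\rangle . \tag{8}
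$$

Thus $e^{\mathcal E}$ is linear in one copy of $\rho$. In the XXZ model it is $2^{|A|}$ times the probability that every spin of $A$ forms a singlet with its mirror partner. The relation between $\mathrm{tr}R$ and this overlap was noted by Rudolph [5], and reflection positivity was applied to Rényi entropies by Casini [15].

Without mirror symmetry, Eq. (7) and Hölder's inequality still give

$$
\tfrac12\ln Z_1\le\mathcal E(A,B)\le\tfrac12\big[\mathcal E(A,-A)+\mathcal E(-B,B)\big], \tag{9}
$$

where the lower bound is $\|R\|_2\le\|R\|_1$.

In a unitary field theory, Eq. (7) follows directly from the Euclidean path integral. The index $\mu$ is the field configuration on the lines fixed by the mirror. The matrix $V_A$ is the normalized path integral over the right half of spacetime with a cut along $A$. Unitarity, in the form of reflection positivity [16], says that the reflected half gives the complex conjugate. Equations (8) and (9) therefore hold in every unitary bosonic CFT.

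***Mirror-symmetric intervals.***— Let $\mathcal M$ be the Euclidean plane, cylinder or torus, with coordinate $z$ and the intervals on the real axis. Equation (8) says that $e^{\mathcal E}=Z_\Sigma/Z_{\mathcal M}$. The surface $\Sigma$ is obtained by cutting $\mathcal M$ along $A\cup B$ and sewing $x\pm i0$ to $-x\pm i0$ for all $x\in A$.

The central point is that $\Sigma$ is *hyperelliptic for every $N$*. Each map $w$ in the table is the quotient of $\mathcal M$ by $z\to-z$. It sends the mirror lines to $K$. It sends each half of $\mathcal M$ one-to-one onto the $w$ sphere cut along $K$, once points at infinity are included. Hence $\mathcal M$ is itself the two-sheeted surface that computes $P(K)$.

The cuts $A$ and $B$ both lie over $w(A)$, on different sheets. Since

$$
w(-x\pm i0)=w(x\mp i0),
$$

the new seam joins each side of $w(A)$ on one sheet to the opposite side on the other. This is the crosswise gluing of a purity. So $\Sigma$ is the two-sheeted surface that computes $P(K\cup w(A))$.

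It remains to compare metrics. In two copies of the CFT on the $w$ sphere, with $w_k=w(x_k)$,

$$
\frac{Z_\Sigma}{Z_{\mathcal M}}=\frac{\big\langle\prod_{e\in\partial K}\mathcal T_2(e)\prod_{k}\mathcal T_2(w_k)\big\rangle}{\big\langle\prod_{e\in\partial K}\mathcal T_2(e)\big\rangle}. \tag{10}
$$

The twist field $\mathcal T_2$ has scaling dimension $c/8$ [1], and both correlators use the metric $|dz|^2=|dw|^2/|w'|^2$. Perform a Weyl transformation to $|dw|^2$. The Liouville action and the factors at $\partial K$, including their regularization, are the same in numerator and denominator and cancel. Each remaining twist field contributes $|w'(x_k)|^{c/8}$. With a regulator that respects the mirror, the gluing near $x_k$ is the same as in a purity, so no new constant appears. This proves Eq. (3).

Substituting Eq. (2), the ground state on the line has

$$
e^{\mathcal E}=c_2^N\,\mathcal F\big(K\cup w(A)\big)\prod_k(2x_k)^{c/8}\,x_k^{(-1)^kc/2}\prod_{k<l}(x_l^2-x_k^2)^{(-1)^{k+l}c/4}. \tag{11}
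$$

On a thermal ring, $w_k=\wp(x_k)>e_1$ decreases with $k$, and

$$
e^{\mathcal E}=c_2^N\,\frac{\mathcal F\big(K\cup w(A)\big)}{\mathcal F(K)}\prod_k|\wp'(x_k)|^{\frac c8}\left[\frac{w_k-e_2}{(w_k-e_1)(w_k-e_3)}\right]^{(-1)^k\frac c4}\prod_{k<l}(w_k-w_l)^{(-1)^{k+l}\frac c4}. \tag{12}
$$

These expressions are fully explicit for a Luttinger liquid with exponent $\eta$, where $c=1$ and [12]

$$
\mathcal F(X)=\frac{\Theta(0|\eta\Omega_X)\,\Theta(0|\Omega_X/\eta)}{\Theta(0|\Omega_X)^2},\qquad \Theta(\xi|\Omega)=\sum_m e^{i\pi m\cdot\Omega m+2\pi i\,m\cdot\xi}.
$$

Here $\Omega_X$ is the period matrix of the curve below Eq. (2). At the self-dual point $\eta=1$ we have $\mathcal F=1$, so Eqs. (11) and (12) become finite products.

***Arbitrary intervals.***— For free fermions we replace the mirror by charge conservation. We define $R$ in the occupation basis of $A\cup B$, with the modes of $A$ listed first. Let $\rho$ be any number-conserving Gaussian state and $Q_A$ the particle number in $A$.

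Viewed as a vector in the doubled Fock space, $\rho$ is a Slater determinant whose Schmidt coefficients are the singular values of $R$ [7]. Its restriction to $A$ consists of independent modes with occupation probabilities $\nu_j$. Setting $k_j=2\sqrt{\nu_j(1-\nu_j)}$, we have

$$
Z_n=Z_1^n\prod_j\big[\nu_j^n+(1-\nu_j)^n\big],\qquad \mathcal E=\frac12\ln Z_1+\frac12\sum_j\ln(1+k_j). \tag{13}
$$

Klich and Levitov [17] observed that the entanglement of a Slater determinant is fixed by its charge statistics. In the present case, the generating function of these statistics involves only two replicas. As shown in the Supplemental Material (SM),

$$
\chi(t)\equiv\frac{\mathrm{tr}\big(\rho\,e^{2tQ_A}\rho\,e^{-2tQ_A}\big)}{\mathrm{tr}\rho^2}=e^{-2t|A|}\prod_j\big(1-\nu_j+\nu_je^{2t}\big), \tag{14}
$$

where $|A|$ is the number of sites. The function $\chi$ is even by cyclicity of the trace, so

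$$
\chi(t)^2=\chi(t)\chi(-t)=\prod_j\big(1+k_j^2\sinh^2t\big). \tag{15}
$$

The substitution $s=\sinh t$ gives

$$
\int_{-\infty}^\infty\frac{\ln(1+k^2\sinh^2t)}{\cosh t}\,dt=\int_{-\infty}^\infty\frac{\ln(1+k^2s^2)}{1+s^2}\,ds=2\pi\ln(1+k).
$$

Comparing with Eq. (13), we obtain the exact lattice identity

$$
\mathcal E=\frac12\ln Z_1+\frac1{2\pi}\int_{-\infty}^\infty\frac{\ln\chi(t)}{\cosh t}\,dt . \tag{16}
$$

For $t=i\alpha/2$, the numerator of $\chi$ is the partition function on $\mathcal R_1$ with a $U(1)$ line of angle $\alpha$ around each interval of $A$. The two-interval case was evaluated in Ref. [8]. The lines are closed and topological, so they can be moved away from the branch points, and they only twist the boundary conditions along the $b$ cycles. The dependence of the Dirac determinant on such twists is a theta function [18]. After fixing the spin structure in the SM, we find

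$$
\chi(t)=f(t)^2/f(0)^2 . \tag{17}
$$

Both sides are entire, so the equality extends to real $t$. Inserting it in Eq. (16) proves Eq. (4).

We also obtain the whole spectrum. By Eqs. (14) and (17), the zeros of $f$ lie at $e^{2t}=-\lambda$ with $\lambda>0$. Each zero accounts for two modes with $\nu=1/(1+\lambda)$. Hence, for all real $n>0$,

$$
Z_n=Z_1^n\prod_\lambda\left[\frac{1+\lambda^n}{(1+\lambda)^n}\right]^2 . \tag{18}
$$

A single surface $\mathcal R_1$ thus determines the partition functions on replica surfaces of unbounded genus.

Finally, suppose that $A$ and $B$ do not interleave. We show in the SM that every replica surface then has a purely imaginary period matrix. On these surfaces the self-dual boson and the Dirac fermion have the same partition function, by the mechanism that Headrick, Lawrence and Roberts found for Rényi entropies [19]. The two theories therefore have the same normalized singular values, and Eqs. (4) and (18) hold for both.

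***Analytic checks.***— First take $N=1$ in the ground state, with $A=[u,v]$. The two-interval purity is [3,20]

$$
P=c_2^2\,2^{-2c/3}\,Z(\tau')\prod_{i<j}(w_j-w_i)^{-c/12},
$$

where $Z$ is the torus partition function and $\theta_2^4(\tau')/\theta_3^4(\tau')$ is the cross ratio of the $w_i$. For the points $-\infty,0,u^2,v^2$ this ratio is

$$
1-\frac{u^2}{v^2}=\frac{4\sqrt x}{(1+\sqrt x)^2},\qquad x=\frac{(v-u)^2}{(v+u)^2}=\frac{\theta_2^4(\tau)}{\theta_3^4(\tau)},
$$

where $x$ is the cross ratio of $A$ and $B$. Landen's transformation gives $\tau'=\tau/2$, and Eq. (3) becomes

$$
e^{\mathcal E}=\frac{c_2\,2^{-c/3}\,Z(\tau/2)}{\big[4uv\,(v^2-u^2)^2\big]^{c/24}} . \tag{19}
$$

The bracket is the product of the six distances between end points, so this is the Yin–Liu formula. Any two intervals can be put in mirror position by a Möbius map, which recovers their result in full.

For $M=2$ in the ground state, the triple product gives $\lambda=q^{\pm1},q^{\pm3},\dots$ with $q=e^{i\pi\tau}$. Equation (18) then gives $Z_n/Z_1^n=Z(n\tau)/Z(\tau)^n$, again in agreement with Ref. [3].

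Next take short intervals on the line, with lengths $\ell_j$ and centers $y_j$. In the ground state, the leading term of Eq. (4) is (see SM)

$$
\mathcal E-\tfrac12\ln Z_1\simeq\|G\|_1,\qquad G_{jk}=\frac{\sqrt{\ell_j\ell_k}}{y_j-y_k}\quad(I_j\subset A,\ I_k\subset B). \tag{20}
$$

In mirror position $G$ is a positive Cauchy matrix, so $\|G\|_1=\sum_{I_j\subset A}\ell_j/(2y_j)$. This equals the first-order term of Eq. (11) at $c=\mathcal F=1$, which comes from $\prod_kx_k^{(-1)^k/2}$. The two independent derivations thus agree at this order for every $N$.

Equation (20) also shows that a formula like Eq. (3) requires some restriction on the geometry. For $A=I_1$ and $B=I_2\cup I_3$ the leading term is

$$
\sqrt{\frac{\ell_1\ell_2}{(y_1-y_2)^2}+\frac{\ell_1\ell_3}{(y_1-y_3)^2}} .
$$

In a CFT with discrete spectrum, a correlator of local fields at the end points has an operator product expansion with finitely many monomials in the $\ell_j$ at each order. This square root is not such a sum. Already for three intervals, therefore, $e^{\mathcal E}$ is not a twist-field correlator in finitely many copies of the theory.

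***Discussion.***— We have obtained the CCNR negativity for any number of intervals, at any temperature and size, in every unitary bosonic CFT when the regions are mirror images, and for the Dirac fermion in all geometries. Equations (8), (9) and (16) are exact on finite lattices. The continuum formulas use the standard Euclidean description of a CFT, as in Ref. [3].

Two limitations remain. For a generic interacting CFT without mirror symmetry we have only the bounds (9), which require $A$ and $B$ to lie on opposite sides of a mirror. Also, as for two intervals [8], $\mathcal E$ becomes negative when the cutoff is removed at fixed geometry, so it does not certify entanglement in that limit. Its cutoff-independent content is $2\mathcal E-\ln Z_1$, the Rényi-$\frac12$ operator entanglement of $\rho$.

Equation (8) needs neither criticality nor one spatial dimension. It reduces the CCNR negativity of mirror regions to a ratio of two partition functions, which could be useful for gapped phases and higher-dimensional critical points.

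---

## Supplemental Material

### Justification of the Gaussian formula

Expand $\rho=\sum r_{\mu\nu}X_\mu Y_\nu$ in orthonormal bases of operators on $A$ and $B$ with definite fermion parity. Only terms of equal parity occur. In the occupation basis an odd $Y_\nu$ carries the string $(-1)^{Q_A}$, which only changes the orthonormal basis of odd operators on $A$. So $R$ and $r$ have the same singular values.

Give each mode $c_x$ a partner $d_x$, and set $|I\rangle=\prod_x(c_x^\dagger+d_x^\dagger)|0\rangle$. The map $X\mapsto X|I\rangle$ preserves the Hilbert–Schmidt inner product, and it respects the division into $A$ and $B$ up to parity signs. The singular values of $R$ are therefore the Schmidt coefficients of $\rho|I\rangle$.

For $\rho\propto\exp(-c^\dagger\kappa c)$, this vector is proportional to the Slater determinant

$$
\prod_x\Big(\sum_y(e^{-\kappa})_{yx}c_y^\dagger+d_x^\dagger\Big)|0\rangle .
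$$

In terms of the correlation matrix $C=(1+e^\kappa)^{-1}$, the projector on its occupied orbitals is

$$
\Pi=\frac1{C^2+(1-C)^2}\begin{pmatrix}C^2&C(1-C)\\C(1-C)&(1-C)^2\end{pmatrix}. \tag{S1}
$$

Eigenvalues $0$ and $1$ of $C$ are covered by continuity. The reduced state on $A$ is a product over the eigenmodes of the block $\Pi_{AA}$, whose eigenvalues are the $\nu_j$ [21]. This gives Eq. (13).

Let $\hat N_A$ count both $c$ and $d$ particles in $A$. Since $\hat N_A|I\rangle=|A|\,|I\rangle$,

$$
e^{2t(\hat N_A-|A|)}\rho|I\rangle=e^{2tQ_A}\rho\,e^{-2tQ_A}|I\rangle .
$$

Taking the inner product with $\rho|I\rangle$ gives Eq. (14).

We now check that small singular values do not spoil the continuum limit. Because $\Pi^2=\Pi$, the nonzero $k_j/2$ are the singular values of $\Pi_{AB}$. Each entry of Eq. (S1) is a constant plus multiples of the two resolvents $(C-\zeta)^{-1}$ with $\zeta=(1\pm i)/2$. These have norm at most $2$. If $p_A$ projects on the sites of $A$, then

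$$
[p_A,(C-\zeta)^{-1}]=-(C-\zeta)^{-1}[p_A,C](C-\zeta)^{-1}.
$$

The functional $\mathrm{tr}|X|^{1/2}$ is subadditive, so

$$
\sum_jk_j^{1/2}\le\text{const}\times\mathrm{tr}\,|C_{AB}|^{1/2}. \tag{S2}
$$

In the ground state of the infinite hopping chain, $C_{xy}=\sin[k_F(x-y)]/[\pi(x-y)]$. Up to diagonal phases, $C_{AB}$ is a linear combination of two copies of $1/(x-y)$. Let $d$ be the distance between $A$ and $B$. Divide $A$ into a fixed number of pieces of length at most $d$, and Taylor expand $1/(x-y)$ about the center of each piece. The term of order $p$ has rank one and norm at most $2^{-p}\sqrt{|A||B|}/d$. The right side of Eq. (S2) therefore stays bounded when all lengths are scaled up together.

Using $\ln(1+s^2)\le4\sqrt s$ for $s\ge0$ in Eq. (15), we find

$$
\ln|\chi(t)|\le\text{const}\times|\sinh t|^{1/2} \tag{S3}
$$

for all complex $t$, uniformly in the cutoff. By Vitali's theorem, convergence of $\chi$ at imaginary $t$ implies convergence at real $t$. There $\chi\ge1$, so dominated convergence applies to Eq. (16).

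The same Taylor expansion applies directly to the continuum correlator at any $L$ and $\beta$, because it is analytic at separated points. Thus $\sum_jk_j^{1/2}$ is finite and $\chi$ is entire in the field theory too. The exponent $1/2$ can be replaced by any smaller positive number, so Eq. (18) converges for all $n>0$.

### Theta function on the replica surface

We treat two cases together: $n=1$ with any partition, and any positive integer $n$ with regions that do not interleave.

The surface $\mathcal R_n$ has $2n$ sheets arranged in a ring. Consecutive sheets are joined alternately along $A$ and along $B$, and each interval forms one tube between them. Let $\mathcal G$ be the graph with the sheets as vertices and the tubes as edges.

Complex conjugation on every sheet is an antiholomorphic involution $\iota$ of $\mathcal R_n$. It fixes the gaps, which join into disjoint closed curves.

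- For $n=1$, each gap gives one curve through two neighboring tubes. Omit the gap between $I_M$ and $I_1$.
- For regions that do not interleave, a gap between two intervals of the same party gives $n$ curves, each through two neighboring parallel tubes. Each of the two gaps between $A$ and $B$ gives one curve around the whole ring. Omit one of these two gaps.

In both cases the remaining curves project to a basis of $H_1(\mathcal G,\mathbb Z)$. Take them, or an integer change of basis, as $b$ cycles. The loops around the tubes do not intersect each other, and their intersections with a curve count its passages through the tubes. Integer combinations of these loops therefore give the dual $a$ cycles. On a thermal ring, complete the basis on each sheet with a thermal $a$ cycle through the omitted gap and the $b$ cycle $\mathrm{Im}\,z=\beta/2$.

The involution reverses every $a$ cycle and fixes every $b$ cycle. The normalized holomorphic differentials then satisfy $\overline{\iota^*\omega_j}=-\omega_j$, because both sides have the same $a$ periods. Integrating over the $b$ cycles gives

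$$
\bar\Omega_n=-\Omega_n . \tag{S4}
$$

In particular, every term of $\Theta(0|\Omega_n)$ is positive.

Now insert $U(1)$ lines with independent real angles around the tubes. Let $2\pi\xi_j$ be the total angle crossed by $b_j$. We use the result of Ref. [18]: the Dirac partition function with spin structure $[\delta,\epsilon]$ and these twists is

$$
Z_{\rm osc}\,\big|\Theta[\delta,\epsilon](\xi|\Omega_n)\big|^2, \tag{S5}
$$

where $Z_{\rm osc}$ is independent of $\delta$, $\epsilon$ and $\xi$. The half-integer vectors $\delta$ and $\epsilon$ record the boundary conditions along the $a$ and $b$ cycles, and they vanish for Neveu–Schwarz (NS) conditions.

Each sheet carries the spin structure of the original spacetime. This is NS on a loop around an interval and on the thermal and spatial circles. Hence $\delta=0$, and $\epsilon$ can be nonzero only on the $b$ cycles that pass through tubes.

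To fix these last components, note that a line around a tube acts on operators as $X\mapsto e^{i\alpha Q}Xe^{-i\alpha Q}$, with $Q$ the charge of that interval. This map is unitary in the Hilbert–Schmidt inner product. The twisted moment thus has the form $\mathrm{tr}(RU_1R^\dagger U_2\cdots R^\dagger U_{2n})$ with unitary $U_i$. By Hölder's inequality its modulus is at most $Z_n$, so

$$
|\Theta(\xi+\epsilon|\Omega_n)|\le|\Theta(\epsilon|\Omega_n)| .
$$

Choose $\xi=-\epsilon$. The left side becomes a sum of positive terms. The right side is the modulus of the same sum with signs $(-1)^{2m\cdot\epsilon}$, which is strictly smaller unless $\epsilon=0$. We conclude that $\delta=\epsilon=0$.

For $n=1$ and a common angle $\alpha$ on the intervals of $A$, we have $2\pi\,m\cdot\xi=\alpha m_A$. Then $\Theta(\xi|\Omega)=f(i\alpha/2)$, which is real by the symmetry $m\to-m$. Equation (S5) gives Eq. (17).

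### Derivation for the self-dual boson

On a surface of genus $g$, the compact boson has the partition function [22]

$$
Z_{\rm osc}\sum_{m,m'\in\mathbb Z^g}e^{i\pi(p_+\cdot\Omega p_+-p_-\cdot\bar\Omega p_-)},\qquad p_\pm=\frac{\sqrt\eta\,m\pm m'/\sqrt\eta}{\sqrt2}.
$$

The factor $Z_{\rm osc}$ is the one in Eq. (S5), up to local counterterms. When $\bar\Omega=-\Omega$, the cross terms cancel and the sum equals $\Theta(0|\eta\Omega)\Theta(0|\Omega/\eta)$. At $\eta=1$ this is $\Theta(0|\Omega)^2$.

If the regions do not interleave, the previous section shows that this is also the Dirac value on every $\mathcal R_n$. Local counterterms and the normalization of $\rho$ cancel in $Z_n/Z_1^n$, because $\mathcal R_n$ is an unbranched $n$-fold cover of $\mathcal R_1$. The two theories therefore have equal $Z_n/Z_1^n$ for all positive integers $n$.

Let $s_i$ be the singular values of $R$ and $\pi_i=s_i^2/Z_1$. These ratios are the moments of the measure $\sum_i\pi_i\,\delta_{\pi_i}$ on $[0,1]$, and they determine it uniquely. The $\pi_i$ of the two continuum theories thus coincide.

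### Limits of short intervals and short gaps

Both limits are taken in the ground state on the line. Set $m_M=-\sum_{j<M}m_j$. A short cut is conformally a circular hole of radius $\ell_j/4$, and the standard degeneration of the period matrix [23] gives

$$
e^{i\pi m\cdot\Omega m}\simeq\prod_{j=1}^M(\ell_j/4)^{m_j^2}\prod_{j<k}|y_j-y_k|^{2m_jm_k}. \tag{S6}
$$

For $t>0$, the integral (4) is dominated by $e^{-t}$ of the order of the lengths divided by the distances. The surviving terms have $m_j=1$ on some intervals of $A$, $m_k=-1$ on equally many intervals of $B$, and zero elsewhere. By Cauchy's determinant formula, each such weight is a squared minor of $G/4$. The Cauchy–Binet formula then gives

$$
f(t)\simeq\det\big(1+e^{2t}GG^T/16\big).
$$

The region $t<0$ contributes equally. With $\zeta=e^{2t}$, a singular value $\sigma$ of $G$ therefore adds

$$
\frac2\pi\int_0^\infty d\zeta\;\zeta^{-3/2}\ln\big(1+\zeta\sigma^2/16\big)=\sigma
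$$

to Eq. (4). This is Eq. (20).

For the opposite limit, let $A$ and $B$ alternate and fill the line, except for short gaps of lengths $s_j$ at points $y_j$. Poisson resummation of Eq. (5) exchanges intervals and gaps. Applying Eq. (S6) to the gaps gives $\ln[f(t)/f(0)]\simeq Wt^2/\pi^2$, where

$$
W=\sum_j\ln(4/s_j)-2\sum_{j<k}(-1)^{j+k}\ln|y_j-y_k| .
$$

Using $\int t^2\,dt/\cosh t=\pi^3/4$ and $Z_1\propto\prod_js_j^{-1/4}$, we find

$$
\mathcal E\simeq-\frac12\sum_{j<k}(-1)^{j+k}\ln|y_j-y_k|-\frac38\sum_j\ln s_j+\text{const}. \tag{S7}
$$

The first term is the Rényi-$\frac12$ entropy of $A$ for the Dirac fermion [13], as expected when the state on $A\cup B$ becomes pure. The exponent $3/8$ matches the close-interval limit of Ref. [3].

---

## References

[1] P. Calabrese and J. Cardy, J. Stat. Mech. (2004) P06002.

[2] P. Calabrese, J. Cardy, and E. Tonni, J. Stat. Mech. (2009) P11001; Phys. Rev. Lett. **109**, 130502 (2012).

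[3] C. Yin and Z. Liu, Phys. Rev. Lett. **130**, 131601 (2023), arXiv:2211.11952.

[4] K. Chen and L.-A. Wu, Quantum Inf. Comput. **3**, 193 (2003).

[5] O. Rudolph, Phys. Rev. A **67**, 032312 (2003).

[6] A. Milekhin, P. Rath, and W. Weng, arXiv:2212.11978.

[7] C. Berthiere and G. Parez, arXiv:2307.11009.

[8] A. Bruno, F. Ares, S. Murciano, and P. Calabrese, JHEP **02** (2024) 009, arXiv:2312.02926.

[9] M. Arias, M. Huerta, A. Rotaru, and E. Tonni, arXiv:2601.04995; C. Córdova, T. Kim, and B. Labbedi, arXiv:2612.18718.

[10] H. F. Jia, arXiv:2611.34922.

[11] H. Gaur, arXiv:2411.07698.

[12] A. Coser, L. Tagliacozzo, and E. Tonni, J. Stat. Mech. (2014) P01008, arXiv:1309.2189.

[13] H. Casini, C. D. Fosco, and M. Huerta, J. Stat. Mech. (2005) P07007; C. P. Herzog and T. Nishioka, JHEP **03** (2013) 077.

[14] F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978); J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

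[15] H. Casini, J. Stat. Mech. (2010) P08019.

[16] K. Osterwalder and R. Schrader, Commun. Math. Phys. **31**, 83 (1973).

[17] I. Klich and L. Levitov, Phys. Rev. Lett. **102**, 100502 (2009).

[18] L. Alvarez-Gaumé, G. Moore, and C. Vafa, Commun. Math. Phys. **106**, 1 (1986).

[19] M. Headrick, A. Lawrence, and M. M. Roberts, J. Stat. Mech. (2013) P02022.

[20] O. Lunin and S. D. Mathur, Commun. Math. Phys. **219**, 399 (2001).

[21] I. Peschel, J. Phys. A **36**, L205 (2003).

[22] L. Alvarez-Gaumé, J.-B. Bost, G. Moore, P. Nelson, and C. Vafa, Commun. Math. Phys. **112**, 503 (1987); R. Dijkgraaf, E. Verlinde, and H. Verlinde, Commun. Math. Phys. **115**, 649 (1988).

[23] J. D. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Mathematics 352 (Springer, 1973).
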